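\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Picard number and torsion of real toric manifolds]{On the least Picard number of a real toric manifold with prescribed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

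\begin{abstract}
We study how complicated a real toric manifold or a small cover must be in order to carry a given odd torsion.
\begin{enumerate}
\item For almost all odd integers $q$, and for almost all primes $q$, the least Picard number at which an element of order $q$ occurs in cohomology is $\log_2\log_2 q+O(\log\log\log q)$. The upper bound holds for all $q$ and is realized by real loci of toric Fano manifolds.
\item The odd torsion is bounded in terms of the Picard number alone, in all dimensions at once.
\item Away from $2$, every complex of bounded dimension with $N$ simplices is, up to a shift, a stable summand of the real locus of a toric Fano manifold of Picard number at most $(1+o(1))\log_2N$. The constant $1$ is optimal.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A \emph{toric manifold} is the variety defined by a complete non-singular fan, and its set of real points is a \emph{real toric manifold}. A \emph{small cover} \cite{DJ} is a closed $n$-manifold with a locally standard $\Z_2^n$-action whose quotient is a simple polytope. The real locus of a projective toric manifold belongs to both classes, and both are contained in the class of \emph{real topological toric manifolds} \cite{IFM}. For any of these manifolds $M$ we call
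\[
\rho(M)=\dim_{\Z_2}H^1(M;\Z_2)
\]
the \emph{Picard number}. If $M$ is the real locus of a toric manifold $X$, this is the Picard number of $X$. The classification of toric objects is usually organized by this parameter \cite{Ba,CPw2}, and every positive value of it occurs in arbitrarily large dimension.

The cohomology of a toric manifold is torsion-free, but that of its real locus need not be. Choi and Park \cite{CP} extended the formula of Suciu and Trevisan \cite{Su} to odd coefficients, and used it to produce real toric manifolds with $q$-torsion for every odd $q$. Later work describes the odd-primary stable homotopy type \cite{CKT}, the $2$-torsion \cite{CC,Fa} and the products \cite{CPm,Fr}. These formulas compute the cohomology of one given manifold. They leave open where in the classification a given torsion is to be found.

\begin{question}\label{que:least}
For an odd integer $q$, what is the least Picard number $\rho(q)$ of a real toric manifold or a small cover whose integral cohomology has an element of order $q$?
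\end{question}

\begin{question}\label{que:fano}
Does this torsion occur for a toric Fano manifold, and how much larger must the Picard number then be?
\end{question}

Throughout, logarithms are to base $2$, and we put $\ell(x)=\log\log x$. Applied to a two-dimensional Moore space, the construction of \cite{CP} has Picard number at least a power of $\log q$. We show that the true value is exponentially smaller. There is a constant $C$ such that
\begin{equation}\label{eqn:main}
\ell(q)-4\log\ell(q)-C\;\le\;\rho(q)\;\le\;\ell(q)+\tfrac52\log\ell(q)+C.
\end{equation}
The upper bound holds for every odd $q\ge5$, and it is realized by Fano manifolds (Theorem~\ref{thm:upper}). The lower bound holds for \emph{almost all} $q$, by which we mean that the exceptions have density zero both among the odd integers and among the primes (Theorem~\ref{thm:lower}). This answers the two questions asymptotically for almost all $q$. It also shows that the first odd prime which is missing in Picard number at most $\rho$ has size $2^{2^{\rho+O(\log\rho)}}$ (Corollary~\ref{cor:prime}).

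For the exceptional $q$ we prove only the weaker bound $\rho(q)\ge\sqrt{\ell(q)/2}$. It comes from Theorem~\ref{thm:bounded}, which bounds the odd torsion of every real topological toric manifold in terms of its Picard number alone.

The construction applies to stable homotopy types as well as to groups (Theorem~\ref{thm:stable}). It also separates the two classes above. For almost all $q$, a non-projective real toric manifold with $O(\log\log q)$ rays has $q$-torsion, whereas a small cover needs at least a constant times $(\log q)^{1/4}$ facets (Theorem~\ref{thm:rays}).

We build on several earlier ideas. The lower bounds start from the finiteness of seeds, due to Choi and Park \cite{CPw2}, and count polytopes in the manner of Goodman and Pollack \cite{GP}. Kalai \cite{Ka} showed that complexes with few vertices can have very large torsion. Newman \cite{Ne} found the order of the number of vertices needed for a prescribed group in a fixed dimension; see also \cite{Ne2}. Our complexes have growing dimension, and Proposition~\ref{prop:complex} uses a variant of the thick embeddings of Gromov and Guth \cite{GG}. The passage to toric manifolds combines the truncations of Bosio and Meersseman \cite{BM} with simplicial wedges, as in \cite{CP}. Wedges were used to produce reflexive polytopes by Haase and Melnikov \cite{HM}.

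Section~\ref{sec:prelim} recalls the cohomology formula. Section~\ref{sec:lower} proves the lower bounds. In Section~\ref{sec:small} we construct simplicial complexes with few vertices, and in Section~\ref{sec:fano} we turn them into Fano manifolds. Section~\ref{sec:rays} treats non-projective manifolds.

\section{Real toric objects and full subcomplexes}\label{sec:prelim}
Let $K$ be the simplicial complex on $[m]=\{1,\dots,m\}$ underlying a complete simplicial fan in $\R^n$. A \emph{characteristic matrix} is an $n\times m$ matrix $\Lambda$ over $\Z_2$ whose columns indexed by any facet of $K$ form a basis. The group $\Gamma=\ker\Lambda$ acts freely on the real moment-angle complex $\RZ_K$, and the real topological toric manifolds are the quotients $M=\RZ_K/\Gamma$. One has $\rho(M)=m-n$ \cite{DJ,IFM}. We obtain a small cover when $K$ is dual to a simple polytope. We obtain a real toric manifold when the fan is non-singular and $\Lambda$ is the matrix of its primitive ray vectors modulo $2$.

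We identify subsets of $[m]$ with vectors of $\Z_2^m$. Thus $\omega$ lies in the row space $\row\Lambda$ if and only if it meets every element of $\Gamma$ in an even number of points. Write $K_\omega$ for the full subcomplex on $\omega$.

\begin{theorem}[\cite{CP,CKT}]\label{thm:formula}
There is an additive isomorphism
\[
H^j(M;\Z[\tfrac12])\cong\bigoplus_{\omega\in\row\Lambda}\wH^{j-1}(K_\omega;\Z[\tfrac12]).
\]
After localization at any odd prime, $\Sigma M$ is homotopy equivalent to the wedge of the spaces $\Sigma^2|K_\omega|$ over the non-empty $\omega\in\row\Lambda$.
\end{theorem}

In particular, the odd torsion of $H^*(M;\Z)$ embeds in the finite group
\[
T(K)=\bigoplus_{\omega\subseteq[m]}\Tors\wH^*(K_\omega;\Z).
\]
Call a non-empty set $\omega$ \emph{essential} if $\wH^*(K_\omega;\Z)\neq0$. An essential set is a union of minimal non-faces, since otherwise $K_\omega$ is a cone. For a non-face $\omega$, the Alexander dual of $K_\omega$ is
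\[
D_\omega=\{\eta\subseteq\omega\mid\omega\setminus\eta\notin K\}.
\]
Its facets are the sets $\omega\setminus\tau$, where $\tau\subseteq\omega$ is a minimal non-face of $K$. It is homotopy equivalent to the complement of $K_\omega$ in the boundary of the simplex on $\omega$. Hence $K_\omega$ and $D_\omega$ are Spanier--Whitehead dual up to a shift, and
\begin{equation}\label{eqn:dual}
\wH_i(D_\omega;\Z)\cong\wH^{|\omega|-i-3}(K_\omega;\Z);
\end{equation}
see \cite{BT} for this isomorphism. We also need a standard estimate.

\begin{lemma}\label{lem:hadamard}
If a simplicial complex $L$ has at most $b$ vertices, then
\[
\log|\Tors\wH_i(L;\Z)|\le\tfrac12\tbinom{b}{i+1}\log(i+2).
\]
\end{lemma}
\begin{proof}
This group is the torsion of the cokernel of the boundary matrix $\partial_{i+1}$, which has rank $r\le\binom b{i+1}$. Its order divides every $r\times r$ minor. The columns have length $\sqrt{i+2}$, so Hadamard's inequality applies.
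\end{proof}

\section{Torsion at a fixed Picard number}\label{sec:lower}
Fix $(K,\Lambda)$ and put $\rho=m-n$. Let $\phi(i)\in\Gamma^*$ be the restriction to $\Gamma$ of the $i$-th coordinate. The non-empty fibers of $\phi$ will be called \emph{blocks}. The next lemma is a form of the argument of \cite[Section~2]{CPw2}.

\begin{lemma}\label{lem:blocks}
There are at most $2^\rho-1$ blocks. The complement of a facet meets each block at most once, and every minimal non-face is a union of blocks.
\end{lemma}
\begin{proof}
For a facet $\sigma$, the projection $\Gamma\to\Z_2^{[m]\setminus\sigma}$ is injective and hence bijective. So the $\phi(i)$ with $i\notin\sigma$ form a basis of $\Gamma^*$. Every vertex is missed by some facet, so $\phi$ does not take the value $0$. This gives the first two assertions.

Suppose that $\phi(i)=\phi(j)$ and that a minimal non-face $\tau$ contains $i$ but not $j$. Every facet contains $i$ or $j$. A facet $\sigma\supseteq\tau\setminus\{i\}$ misses $i$, so it contains $j$. The other facet containing $\sigma\setminus\{j\}$ misses $j$, so it contains $i$. It then contains $\tau$, a contradiction.
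\end{proof}

Number the blocks $1,\dots,b$, and choose a \emph{representative} in each. The \emph{reduced type} of $(K,\Lambda)$ consists of $b$ and the minimal non-faces, regarded as subsets of $[b]$.

An essential set $\omega$ is a union of blocks, and so is each facet of $D_\omega$. Moving every vertex to its representative therefore deforms $D_\omega$ onto its full subcomplex $\overline D_\omega$ on the representatives. By \eqref{eqn:dual}, the reduced type determines the group $T(K)$.

\begin{theorem}\label{thm:bounded}
We have $\log|T(K)|\le 2^{2\rho^2}$. Hence the odd torsion in the cohomology of a real topological toric manifold of Picard number $\rho$ has order at most $2^{2^{2\rho^2}}$.
\end{theorem}
\begin{proof}
We first count the essential sets. Let $v_1,\dots,v_m$ span the rays of a complete simplicial fan over $K$. We claim that for an essential $\omega$ there is a relation $\sum x_iv_i=0$ with $x_i>0$ for $i\in\omega$ and $x_i<0$ for $i\notin\omega$.

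If not, Stiemke's lemma gives a non-zero linear form $u$ with $u(v_i)\ge0$ on $\omega$ and $u(v_i)\le0$ off $\omega$. A small perturbation of the $v_i$ still defines a complete simplicial fan over $K$, so we may assume that these inequalities are strict. Realize $|K|$ with vertices $v_i$. Then $|K|\cap\{u>0\}$ deforms linearly onto $|K_\omega|$, and it projects homeomorphically onto an open hemisphere. So $K_\omega$ is contractible, which proves the claim.

The relations form a space of dimension $\rho$, and $\omega$ is determined by the signs of the $x_i$ at the $b$ representatives. Since $b$ central hyperplanes cut $\R^\rho$ into at most $2b^{\rho-1}$ regions, there are at most $2^{\rho^2}$ essential sets.

Now fix an essential $\omega$. By \eqref{eqn:dual} and Alexander duality in the sphere $K$,
\[
\wH_i(\overline D_\omega)\cong\wH^{|\omega|-i-3}(K_\omega)\cong\wH_{n+i+1-|\omega|}(K_{[m]\setminus\omega}).
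\]
The last complex has dimension at most $m-|\omega|-1$, so the group vanishes for $i>\rho-2$. Lemma~\ref{lem:hadamard} now gives
\[
\log|\Tors\wH^*(K_\omega)|\le\tfrac12(\log\rho)\sum_{j\le\rho-1}\tbinom bj\le\tfrac12(\log\rho)(b+1)^{\rho-1}\le2^{\rho^2}.
\]
Summing over the essential sets finishes the proof.
\end{proof}

To improve this for most $q$, we count reduced types. We use Warren's theorem in the following form \cite[Section~5]{Al}: $s$ real polynomials of degree at most $d$ in $t$ variables take at most $(8ed(s+t))^t$ sign patterns in $\{+,0,-\}^s$.

\begin{lemma}\label{lem:count}
Small covers and real toric manifolds of Picard number at most $\rho$ have at most $2^{O(\rho^32^\rho)}$ reduced types.
\end{lemma}
\begin{proof}
It suffices to treat Picard number exactly $\rho$ and a fixed number $b<2^\rho$ of blocks.

Consider a small cover, and write its polytope as
\[
\Bigl\{y\in\R^m_{\ge0}\Bigm|\sum y_iw_i=\theta\Bigr\},\qquad w_i,\theta\in\R^\rho,
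\]
with facets $y_i=0$. A set $B$ is the complement of a facet of $K$ exactly when $(w_i)_{i\in B}$ is a basis in which $\theta$ has positive coordinates. A union of blocks is a face exactly when it misses such a $B$. By Lemma~\ref{lem:blocks}, permutations within blocks are automorphisms of $K$, and $B$ may be taken to consist of representatives. So the reduced type is determined by the signs of the maximal minors of the $\rho\times(b+1)$ matrix formed by $\theta$ and the $w_i$ of the representatives. These are at most $2^{\rho^2}$ polynomials of degree $\rho$ in at most $\rho2^\rho$ variables, and Warren's theorem gives the bound.

Next consider a non-singular complete fan with primitive ray vectors $v_i$. Every lattice point is uniquely a non-negative combination of the $v_i$ supported on a face, and the coefficients are integers. For a minimal non-face $\tau$, write $\sum_{i\in\tau}v_i=\sum a_iv_i$ in this way, as in \cite{Ba}. Then $a_i=0$ for $i\in\tau$. Indeed, otherwise we could subtract $v_i$ from both sides and conclude from uniqueness that $\supp a=\tau$. So the relation $r_\tau=\mathbf 1_\tau-a$ has all entries at most $1$, its positive support is $\tau$, and its negative support is a face.

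Suppose that $r_\tau\equiv r_{\tau'}$ modulo $2$. Wherever $r_\tau-r_{\tau'}$ is positive it is at least $2$, so $r_{\tau'}$ is negative there. By symmetry, the positive and negative supports of the relation $r_\tau-r_{\tau'}$ are both faces, and uniqueness forces $r_\tau=r_{\tau'}$. The relation lattice has rank $\rho$, so there are at most $2^\rho$ vectors $r_\tau$.

Their entries at the representatives form a matrix of rank at most $\rho$, with at most $2^\rho$ rows and columns, whose signs determine the reduced type. Factor this matrix through $\R^\rho$. Its entries become at most $4^\rho$ quadratic polynomials in at most $\rho2^{\rho+1}$ variables, and Warren's theorem applies again.
\end{proof}

The last ingredient is Rankin's trick.

\begin{lemma}\label{lem:rankin}
Let $S$ be a set of at most $k$ primes and let $0<\delta\le\frac12$. At most $x^{1-\delta}\exp(2k^\delta/\delta)$ positive integers $q\le x$ have all their prime factors in $S$.
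\end{lemma}
\begin{proof}
Their number is at most $\sum_q(x/q)^{1-\delta}\le x^{1-\delta}\prod_{p\in S}(1-p^{\delta-1})^{-1}$. Now use $-\ln(1-y)\le2y$ for $0\le y\le2^{-1/2}$, together with $\sum_{p\in S}p^{\delta-1}\le\sum_{a\le k}a^{\delta-1}\le k^\delta/\delta$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for all large $x$, all but at most $x^{1-1/(4\ell(x))}$ odd integers $q\le x$ satisfy
\[
\rho(q)\ge\ell(x)-4\log\ell(x)-C.
\]
\end{theorem}
\begin{proof}
If $\rho(q)\le\rho$, then $q$ divides $|T(K)|$ for one of the reduced types of Lemma~\ref{lem:count}. By Theorem~\ref{thm:bounded}, each $|T(K)|$ has at most $2^{2\rho^2}$ prime factors. Apply Lemma~\ref{lem:rankin} with $\delta=1/(2\rho)$. The number of odd $q\le x$ with $\rho(q)\le\rho$ is then at most
\[
x^{1-1/(2\rho)}\,2^{C_1\rho^32^\rho}
\]
for a constant $C_1\ge1$. Take $\rho=\lfloor\ell(x)-4\log\ell(x)-\log(4C_1)\rfloor$. Then $4C_1\rho^42^\rho\le\log x$, so this number is at most $x^{1-1/(4\rho)}\le x^{1-1/(4\ell(x))}$.
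\end{proof}

The number of exceptions is $o(x/\log x)$, so they have density zero among the primes as well. This proves the lower bound in \eqref{eqn:main}.

\section{Simplicial complexes with few vertices}\label{sec:small}
In this section we encode the cells of a complex by subsets of a much smaller set. A family $\cF$ of non-empty subsets of a finite set $E$ is \emph{convex} if $F\subseteq F'\subseteq F''$ and $F,F''\in\cF$ imply $F'\in\cF$. Put
\[
\Omega(\cF)=\{x\in\R^E_{\ge0}\mid\supp x\in\cF\}.
\]

\begin{definition}
A \emph{model on $|E|$ points} of a finite regular cell complex $Z$ consists of a convex family $\cF$ on $E$, an isomorphism $c\mapsto F_c$ from the poset of open cells of $Z$ to $\cF$, and a homeomorphism $\Omega(\cF)\to Z\times\R^k$, for some $k$, which carries $\{x\mid\supp x=F_c\}$ onto $c\times\R^k$ for every $c$.
\end{definition}

Three properties are immediate. The non-empty faces of a simplicial complex form a model of it, with $k=1$. A model of $Z$ restricts to a model of any subcomplex. Models of $Z$ and $Z'$ on disjoint sets give a model $\{F\sqcup F'\}$ of $Z\times Z'$.

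\begin{lemma}\label{lem:model}
If $Z$ has a model on $s$ points, then there is a simplicial complex $L$ with at most $s+1$ vertices such that $\Sigma|L|\simeq\Sigma^k(Z_+)$.
\end{lemma}
\begin{proof}
Let $L_1$ be the simplicial complex generated by $\cF$. By convexity, $L_0=L_1\setminus\cF$ is a subcomplex. We have $\Omega(\cF)\cong(|L_1|\setminus|L_0|)\times\R$, and taking one-point compactifications gives $\Sigma(|L_1|/|L_0|)\cong\Sigma^k(Z_+)$. Let $L$ be the union of $L_1$ and a cone on $L_0$.
\end{proof}

A model of a complex with $N$ cells needs at least $\log N$ points. The main step is to come close to this for an interval. We give $[0,N]$ the cell structure with vertices at the integers.

\begin{lemma}\label{lem:snake}
For $N\ge2$, the interval $[0,N]$ has a model on $\log N+\frac52\log\log N+O(1)$ points.
\end{lemma}
\begin{proof}
We shall find distinct sets $S_0,\dots,S_N$ of a common size $k$ such that
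\begin{equation}\label{eqn:snake}
\text{$T_t=S_{t-1}\cup S_t$ has size $k+1$ and contains no other $S_{t'}$.}
\end{equation}
Let us first see that this suffices. The family $\cF$ of all $S_t$ and $T_t$ is convex, since its members have only two consecutive sizes, and it is isomorphic to the poset of cells of $[0,N]$. Write $S_{t-1}\setminus S_t=\{a\}$ and $S_t\setminus S_{t-1}=\{a'\}$. Matching $a$ with $a'$ identifies $S_t$ with $S_{t-1}$, and so inductively with $S_0$. On the closed subset of $\Omega(\cF)$ where $\supp x\subseteq T_t$, define
\[
x\longmapsto\Bigl(t-1+\frac{x_{a'}}{x_a+x_{a'}},\ \bar x\Bigr)\in[t-1,t]\times\R_{>0}^{S_0},
\]
where $\bar x$ is obtained by merging the coordinates $x_a,x_{a'}$ into their sum. These homeomorphisms glue to the required one.

To construct the sets, choose the least $h$ with $\binom h{\lfloor h/2\rfloor}>N$, so that $h=\log N+\frac12\log\log N+O(1)$. List the $\lfloor h/2\rfloor$-subsets of $[h]$ as $A_0,\dots,A_R$ so that consecutive sets differ by one exchange, for example in the revolving door order \cite{NW}. Here $R\ge N$. Put $U_t=A_{t-1}\cup A_t$. The set $U_t$ contains other members of the list, and we remove these incidences by a coloring.

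For $t\ne t'$, draw an arrow $t\to t'$ if $U_t$ contains $A_{t'-1}$ or $A_{t'}$. Each out-degree is at most $h+2$. So every subgraph of the underlying graph has a vertex of degree at most $2h+4$, and the graph has a proper coloring with $2h+5$ colors. Write the colors as vectors $c_t\in\{0,1\}^g$, where $g=\lceil\log(2h+5)\rceil$. Note that $c_t\neq c_{t+1}$.

We walk through pairs $(A,z)$ with $z\in\{0,1\}^{g+1}$. For $t=1,\dots,R$, make the \emph{exchange step} from $(A_{t-1},(c_t,0))$ to $(A_t,(c_t,0))$. If $t<R$, then keep $A_t$ fixed and move $z$ along edges of the cube by
\[
(c_t,0),\ (c_t,1),\ \dots,\ (c_{t+1},1),\ (c_{t+1},0),
\]
using a shortest path for the middle part. No pair is visited twice. Encode $(A,z)$ by the set
\[
A\sqcup\{(i,z_i)\mid i\in[g+1]\}\subseteq[h]\sqcup([g+1]\times\{0,1\}).
\]

We check \eqref{eqn:snake} for these sets. For a step along the cube, the union of the two codes contains no third code of any pair. For the $t$-th exchange step, suppose that the union contains the code of a visited pair $(A,z)$. Then $A\subseteq U_t$ and $z=(c_t,0)$. As its last coordinate is $0$, this pair is an end of some exchange step $t'$, and $c_{t'}=c_t$. The coloring is proper, so $t'=t$.

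We keep the first $N$ steps of the walk. The number of points used is $h+2(g+1)$, as required.
\end{proof}

\begin{proposition}\label{prop:group}
Every abelian group $G$ of finite order $q\ge4$ is a direct summand of a homology group of a simplicial complex with at most $\ell(q)+\frac52\log\ell(q)+O(1)$ vertices.
\end{proposition}
\begin{proof}
Let $B$ be a wedge of three triangulated circles $x,y_0,y_1$, and read the index of $y$ modulo $2$. Attach six triangulated discs to $B$ along loops with homology classes
\[
y_a\quad\text{and}\quad y_a-2y_{a-1}-\varepsilon x\qquad(a,\varepsilon\in\{0,1\}).
\]
This gives a simplicial complex $W$ which does not depend on $G$.

Let $r$ have binary digits $\varepsilon_1,\dots,\varepsilon_h$, the most significant first. Define a subcomplex $Z_r\subseteq[0,h+1]\times W$ as the union of the following pieces:
\begin{itemize}
\item $[t,t+1]\times(x\vee y_t)$ for $0\le t\le h$;
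\item $\{t\}$ times the disc on $y_t-2y_{t-1}-\varepsilon_tx$, for $1\le t\le h$;
\item $\{0\}$ times the disc on $y_0$, and $\{h+1\}$ times the disc on $y_h$.
\end{itemize}
Let $z_t$ be the class of $y_t$ over $[t,t+1]$. By the Mayer--Vietoris sequence, $H_1(Z_r)$ has generators $x,z_0,\dots,z_h$ and relations
\[
z_0=0,\qquad z_t=2z_{t-1}+\varepsilon_tx,\qquad z_h=0.
\]
Thus $H_1(Z_r)\cong\Z_r$. Place one such complex for each cyclic factor of $G$ over disjoint intervals. We obtain a subcomplex $Z\subseteq[0,N]\times W$ with $H_1(Z)\cong G$ and $N=O(\log q)$. Now apply Lemmas~\ref{lem:snake} and~\ref{lem:model}.
\end{proof}

We say that $Y$ is a \emph{shifted stable summand} of $Y'$ if some shift of the suspension spectrum of $Y$ is a wedge summand of that of $Y'$.

\begin{proposition}\label{prop:complex}
Fix $d$. Every simplicial complex $Y$ of dimension at most $d$ with $N$ simplices is a shifted stable summand of a simplicial complex with at most $(1+o(1))\log N$ vertices, uniformly in $Y$ as $N\to\infty$.
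\end{proposition}
\begin{proof}
We first reduce to bounded degree. After a barycentric subdivision, the vertices of $Y$ are colored by $0,\dots,d$, with distinct colors on each simplex. For each color take a rooted binary tree of depth $O(\log N)$ whose leaves are the vertices of that color, the root not being a leaf. For $\sigma\in Y$, let $R_\sigma$ be the product of the paths from the roots to the vertices of $\sigma$, where we use the root itself for a missing color. For a vertex $v$, let $Z_v$ be the set of points of $\bigcup_\sigma R_\sigma$ which have $v$ as a coordinate.

The intersection $\bigcap_{v\in\eta}Z_v$ is non-empty exactly when $\eta\in Y$. In that case it is contracted by pushing the remaining coordinates to the roots. By the nerve theorem, $Z=\bigcup Z_v$ is homotopy equivalent to $Y$. Subdivide $Z$ barycentrically. It then has dimension at most $d$ and $N'\le N^{1+o(1)}$ simplices. As it lies in a product of binary trees, each vertex is in at most $\Delta=\Delta(d)$ simplices.

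Put $r=2d+2$ and fix an integer $D>r$. For an integer $H$ to be chosen, send the vertices of $Z$ to independent uniform points of $[0,H]^D$, and extend linearly to a map $f$. All norms below are maximum norms. Call a pair of simplices $(\sigma,\sigma')$ \emph{bad} if
\[
\Bigl\|\sum a_vf(v)\Bigr\|\le2r\quad\text{for some $a\in\R^{\sigma\cup\sigma'}$ with $\|a\|=1$.}
\]
Rounding the $a_v$ to multiples of $1/H$ keeps $\|a\|=1$ and replaces $2r$ by at most $3r$. So a pair is bad with probability at most $(2H+1)^r(6r/H)^D$. Each pair shares a vertex with at most $2r\Delta N'$ pairs. By the Lov\'asz local lemma \cite[Chapter~5]{AS}, there is a map $f$ with no bad pair for some
\[
H=O_{d,D}\bigl((N')^{1/(D-r)}\bigr).
\]
For this map, in barycentric coordinates on $Z$,
\begin{equation}\label{eqn:close}
\|f(y)-f(y')\|\le4\quad\Longrightarrow\quad\|y-y'\|<\frac1{d+1}.
\end{equation}

Let $Q$ be the union of the closed unit cubes of $[0,H]^D$ which meet $f(Z)$. Cover $Q$ by finitely many open balls of radius $2$ with centers $f(y_\alpha)$, and take a subordinate partition of unity $(\psi_\alpha)$. Choose a vertex $v_\alpha$ at which $y_\alpha$ has coordinate at least $1/(d+1)$, and put $g(x)=\sum\psi_\alpha(x)v_\alpha$.

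If $\psi_\alpha(x)$ and $\psi_\beta(x)$ are positive, then $v_\alpha\in\supp y_\beta$ by \eqref{eqn:close}. Hence $g$ maps $Q$ into $Z$. In the same way, $g(f(y))$ lies in the simplex $\supp y$, so $g\circ f$ is homotopic to the identity. Therefore $Y$ is a homotopy retract of $Q$.

By Lemma~\ref{lem:snake}, $Q$ has a model on at most $(\frac D{D-r}+o(1))\log N$ points. Since $D$ can be arbitrarily large, Lemma~\ref{lem:model} finishes the proof.
\end{proof}

\section{Construction of Fano manifolds with prescribed torsion}\label{sec:fano}
For a vector $J=(j_1,\dots,j_m)$ of positive integers, let $K(J)$ be the complex of \cite{BBCG}. It has $j_i$ copies of the vertex $i$, and a set of copies is a face if the vertices all of whose copies it contains form a face of $K$. For $\omega\subseteq[m]$, let $\omega(J)$ be the set of all copies of elements of $\omega$.

\begin{lemma}\label{lem:fano}
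Let $X$ be a projective toric manifold with underlying complex $K$. For some $J$, there is a toric Fano manifold with the same Picard number and underlying complex $K(J)$, whose characteristic matrix has every $\omega(J)$ in its row space.
\end{lemma}
\begin{proof}
Let $v_i$ be the primitive ray vectors of $X$, and let $w_i\in\Z^\rho$ be the classes of the invariant divisors. After a dilation and a translation, a lattice polytope of $X$ has the form $P=\{u\mid\langle u,v_i\rangle+j_i\ge0\}$ with all $j_i$ positive and even. The functions $\langle u,v_i\rangle+j_i$ identify $P$ with $\{y\in\R^m_{\ge0}\mid\sum y_iw_i=\theta\}$, where $\theta=\sum j_iw_i$. The supports of the vertices of $P$ are the complements $B$ of the facets of $K$. By non-singularity, each $(w_i)_{i\in B}$ is a basis of $\Z^\rho$.

Put $m'=\sum j_i$ and consider
\[
P'=\Bigl\{(y_{i,a})\in\R^{m'}_{\ge0}\Bigm|\sum_i\sum_{a=1}^{j_i}y_{i,a}w_i=\theta\Bigr\}.
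\]
It is bounded because $P$ is. It contains $\mathbf 1=(1,\dots,1)$, so it has dimension $m'-\rho$. A point of $P'$ is a vertex exactly when the vectors $w_i$ on its support, counted with repetition, are independent. So the supports of the vertices are obtained from the sets $B$ by choosing one copy of each element.

Let $A$ be the kernel of the map $\Z^{m'}\to\Z^\rho$ defining $P'$. Since $(w_i)_{i\in B}$ is a basis, the $m'-\rho$ coordinates vanishing at a vertex form a basis of the dual lattice of $A$. Every coordinate vanishes at some vertex, because $j_i\ge2$. Hence $P'$ has a non-singular normal fan with $m'$ rays, and its underlying complex is $K(J)$. Moreover
\[
P'-\mathbf 1=\{u\in A\otimes\R\mid u_{i,a}\ge-1\}
\]
is the polytope of the anticanonical divisor. This divisor is therefore ample.

The integral relations among the new ray vectors are the vectors $(\langle x,w_i\rangle)_{i,a}$ with $x\in\Z^\rho$, and $\Gamma$ is their reduction modulo $2$. So each element of $\Gamma$ is constant on the copies of a vertex. As the $j_i$ are even, it meets each $\omega(J)$ in an even number of points.
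\end{proof}

\begin{proposition}\label{prop:realize}
Let $L$ be a simplicial complex with $s\ge3$ vertices. There are a toric Fano manifold of Picard number $s+1$ and a set $\omega$ in the row space of its characteristic matrix such that $D_\omega\simeq L$.
\end{proposition}
\begin{proof}
Let $[s]$ be the vertex set of $L$, let $V$ be the set of its non-empty faces, and put
\[
\tau_j=\{F\in V\mid j\notin F\}\qquad(j\in[s]).
\]
Looking at the singletons, we see that $|\tau_j|\ge2$ and that no $\tau_j$ contains another.

Start with the fan of $\C P^{|V|}$, and label the rays of one maximal cone by $V$. Perform star subdivisions at $\tau_1,\dots,\tau_s$ in turn. The subdivision at $\tau_j$ removes exactly those old faces which contain $\tau_j$, so each later set is still a face when its turn comes. These are blow-ups along invariant submanifolds. We obtain a projective toric manifold of Picard number $s+1$, in whose complex the minimal non-faces inside $V$ are $\tau_1,\dots,\tau_s$.

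Apply Lemma~\ref{lem:fano} and take $\omega=V(J)$. Then $D_\omega$ is a union of $s$ simplices, the $j$-th of which is spanned by the copies of the faces $F\ni j$. The simplices indexed by a non-empty set $S\subseteq[s]$ have a common point exactly when $S\in L$. The nerve theorem gives $D_\omega\simeq L$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that every abelian group of odd order $q\ge5$ is a direct summand of an integral cohomology group of the real locus of a toric Fano manifold with Picard number at most
\[
\ell(q)+\tfrac52\log\ell(q)+C.
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:realize} to the complex of Proposition~\ref{prop:group}. By \eqref{eqn:dual}, the group is a summand of some $\wH^j(K_\omega;\Z)$ with $\omega\in\row\Lambda$. Its order is odd, so Theorem~\ref{thm:formula} gives the result.
\end{proof}

This completes the proof of \eqref{eqn:main}. The next statement has no exceptional set.

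\begin{corollary}\label{cor:prime}
Let $p_\rho$ be the least odd prime $p$ such that no real toric manifold and no small cover of Picard number at most $\rho$ has $p$-torsion. There are positive constants $c,C$ such that, for all large $\rho$,
\[
c\,\rho^{-5/2}\,2^\rho\le\log p_\rho\le C\rho^3\,2^\rho.
\]
\end{corollary}
\begin{proof}
The first inequality follows from Theorem~\ref{thm:upper}. By Theorem~\ref{thm:bounded} and Lemma~\ref{lem:count}, at most $2^{O(\rho^32^\rho)}$ odd primes occur. The $k$-th prime is $O(k\log k)$, which gives the second.
\end{proof}

\begin{theorem}\label{thm:stable}
Fix $d\ge2$. For every simplicial complex $Y$ of dimension at most $d$ with $N$ simplices, there is a toric Fano manifold of Picard number at most $(1+o(1))\log N$ whose real locus has $Y$ as a shifted stable summand after localization at any odd prime. The constant $1$ cannot be lowered, even if all real toric manifolds and small covers are allowed.
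\end{theorem}
\begin{proof}
Take the complex of Proposition~\ref{prop:complex}, add three isolated vertices, and call the result $L$. Its Alexander dual $L^*$ then has the same vertex set. Apply Proposition~\ref{prop:realize} to $L^*$. Up to shifts, both $K_\omega$ and $L$ are Spanier--Whitehead dual to $L^*$, so they are stably equivalent. The splitting in Theorem~\ref{thm:formula} gives the first assertion.

The two-dimensional complex $Z_q$ from the proof of Proposition~\ref{prop:group} has a triangulation with $O(\log q)$ simplices. So the second assertion follows from Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}
The bounds \eqref{eqn:main} extend to even $q$. For a small cover, Cai and Choi \cite[Theorem~1.1]{CC} show that a summand $\Z_{2^k}$ of $\wH^*(K_\omega;\Z)$ with $\omega\in\row\Lambda$ gives a summand $\Z_{2^{k+1}}$ of $H^*(M;\Z)$. So the same construction yields an element of order $q$. For the lower bound, add the prime $2$ to each set $S$ used in the proof of Theorem~\ref{thm:lower}.
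\end{remark}

\section{Non-projective real toric manifolds}\label{sec:rays}
The Fano manifolds above have very large dimension. We now show that projective examples must have large dimension, while non-projective ones need not. We measure size by $m=n+\rho$, the number of rays or facets.

\begin{theorem}\label{thm:rays}
For an odd integer $q\ge5$, let $m(q)$ be the least number of rays of a real toric manifold whose cohomology has an element of order $q$. Then
\[
\tfrac12\,\ell(q)\le m(q)\le(3+o(1))\,\ell(q).
\]
On the other hand, there is $c>0$ such that, for almost all odd $q$, the polytope of every small cover with such an element has at least $c(\log q)^{1/4}$ facets.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:hadamard} gives
\begin{equation}\label{eqn:crude}
\log|T(K)|\le\tfrac12\log(m+1)\sum_{\omega\subseteq[m]}2^{|\omega|}\le4^m,
\end{equation}
which proves the first inequality.

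For the second, let $L$ be the complex of Proposition~\ref{prop:group} for $\Z_q$, with $s\le(1+o(1))\ell(q)$ vertices. Its Bier sphere $K$ has at most $2s$ vertices, contains $L$ as a full subcomplex $K_\omega$, and underlies a complete non-singular fan \cite{LTZ}; see \cite{CYY} for the corresponding real toric spaces. Let $J$ equal $2$ on $\omega$ and $1$ elsewhere. The canonical extension \cite{Ew,CPw1} is a complete non-singular fan over $K(J)$, whose relations are those of the old fan with the coordinates in $\omega$ repeated. It has at most $3s$ rays. As in Lemma~\ref{lem:fano}, $\omega(J)$ lies in the row space. The full subcomplex on it is $L(2,\dots,2)$, an iterated suspension of $L$, so Theorem~\ref{thm:formula} gives an element of order $q$.

Finally, there are $2^{O(m^3)}$ combinatorial types of simple polytopes with at most $m$ facets. This follows from the first half of the proof of Lemma~\ref{lem:count}, applied to all the vectors $w_i$. Use \eqref{eqn:crude} and Lemma~\ref{lem:rankin} with $\delta=1/(2m)$. At most $x^{1-1/(2m)}2^{O(m^3)}$ odd integers $q\le x$ then occur in small covers over these polytopes. For $m=\lceil c(\log x)^{1/4}\rceil$ with $c$ small, this is at most $x^{1-1/(4m)}=o(x/\log x)$.
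\end{proof}

We do not know how far an exceptional $q$ can fall below \eqref{eqn:main}. If $q_\rho$ is the largest odd integer with $\rho(q_\rho)\le\rho$, then Theorems~\ref{thm:bounded} and~\ref{thm:upper} give $\rho-O(\log\rho)\le\ell(q_\rho)\le2\rho^2$.

\begin{question}
What is the order of growth of $\log\log q_\rho$?
\end{question}

\end{document}
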